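# Mok's classification problem for holomorphic isometries of the disk into polydisks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mok asked whether every holomorphic isometry $(\Delta,k\,ds^2)\to(\Delta^p,ds^2)$ is built from root embeddings, diagonal embeddings and automorphisms. We show that this holds if and only if $p-k\le2$. We classify all such isometries by exact coset covers of finite groups, and we list them explicitly when $p\le5$ or $p-k\le3$. The smallest counterexample has $p=4$ and is missing from the published classification of that case.

## 1. The problem and the results

We identify the disk with the upper half-plane $\mathbb H$. For holomorphic $f:\mathbb H\to\mathbb H$ put
$$E(f)=\frac{|f'(z)|^2(\operatorname{Im}z)^2}{(\operatorname{Im}f(z))^2}.$$
A map $F=(f_1,\dots,f_p):\mathbb H\to\mathbb H^p$ is an *isometry with constant $k$* for the Bergman metrics exactly when
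$$E(f_1)+\dots+E(f_p)=k.$$
We discard constant components and write $\mathrm{HI}_k(p)$ for the set of these maps. Components are taken up to post-composition with $\operatorname{Aut}\mathbb H$.

Disproving a conjecture of Clozel and Ullmo, Mok [M2] found the *$q$-th root embedding*
$$z\mapsto \big(e^{\pi i r/q}z^{1/q}\big)_{0\le r<q},\qquad q\ge2,$$
which has constant 1. We use the same name for its compositions with automorphisms.

Two operations produce further isometries. *Substitution* replaces a component $f$ by $F'\circ f$, where $F'$ has constant 1. *Juxtaposition* sends $F,F'$ to $(F,F')$ and adds the constants. A *root tree* is a map obtained from the identity by repeatedly substituting root embeddings. We call an isometry *standard* if, up to the order of its components, it is a juxtaposition of root trees. This includes the diagonal embeddings and their compositions with root embeddings.

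**Mok's problem** ([M1, pp. 262–263]; see [CXY, §1.1]). *Is every isometry standard?*

### Previous results

- Mok [M2] proved that every germ of an isometry extends to $\mathbb H$ and has algebraic components.
- Ng [N] proved that $k$ is an integer with $1\le k\le p$, and that the degrees $s_j$ of the algebraic functions $f_j$ satisfy $\sum1/s_j=k$. He answered the problem positively for $p\le3$.
- Chan proved global rigidity of the root embeddings [C1]. He gave positive answers when $p-k\le2$ and when the global sheeting number is prime (see [CXY, §1.2]).
- A positive answer for $p=4$ was published in [C2]. The problem was open for $p\ge5$.

The proofs below use only Mok's theorem and the integrality of $k$ from this list.

### New results

Let three points cut the circle $\widehat{\mathbb R}=\mathbb R\cup\{\infty\}$ into arcs $I,J,L$. Choose the coordinate on $\mathbb H$ so that the points are $a<b<\infty$ and $I=(b,\infty)$, and set
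$$f_{I;J,L}=\sqrt{z-a}+\sqrt{z-b},\qquad g_I=\sqrt{z-b},$$
with principal branches. If $I'$ is the arc complementary to $I$, then $(g_I,g_{I'})$ is a square root embedding. Put
$$Y=(f_{I;J,L},\ f_{I;J,L},\ g_{I'},\ g_J,\ g_L).$$
Now let four points cut the circle into arcs $I_j$, $j\in\mathbb Z/4$, numbered consecutively in either direction. The associated *pinwheel* is
$$\big(f_{I_j;\,I_{j+1},\,I_{j+2}\cup I_{j+3}}\big)_{j\in\mathbb Z/4}.$$
For example, with $f(z)=\sqrt z+\sqrt{z-1}$, the following map is a pinwheel:
$$z\mapsto\Big(f(z),\ f\big(\tfrac{1+z}{1-z}\big),\ f\big(-\tfrac1z\big),\ f\big(\tfrac{z-1}{z+1}\big)\Big).\tag{1}$$

**Theorem 1.** Pinwheels lie in $\mathrm{HI}_1(4)$, the maps $Y$ lie in $\mathrm{HI}_2(5)$, and none of them is standard. For $1\le k\le p$, every element of $\mathrm{HI}_k(p)$ is standard if and only if $p-k\le2$.

Theorem 1 contradicts the classification in [C2], in the case of global sheeting number 8 and degrees $(4,4,4,4)$. We do not locate the faulty step in that paper. Section 2 verifies the counterexample by a direct computation, and Theorem 3 shows that pinwheels are the only omission for $p=4$.

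To describe all isometries, let $Q$ be a finite group with a subgroup $G$ of index 2. Call the elements of $G$ *even* and those of $\Omega=Q\setminus G$ *odd*. Suppose $Q$ is generated by odd involutions $r_i$, $i\in\mathbb Z/m$, with $m\ge2$. A subgroup $K$ is a *disk subgroup* if it contains a conjugate of some $r_i$ and
$$\sum_i\operatorname{ind}(r_ir_{i+1})=2[Q:K]-2.\tag{2}$$
Here $\operatorname{ind}(g)$ is $[Q:K]$ minus the number of cycles of $g$ on the cosets of $K$.

A *pattern of type $(k,p)$* consists of these data and disk subgroups $K_1,\dots,K_p$ such that **every odd element lies in exactly $k$ of the $K_j$**. To avoid redundancy, we also require that $r_i\ne r_{i+1}$ and that $G\cap\bigcap K_j$ contain no nontrivial normal subgroup of $Q$.

**Theorem 2.** Let $p>k$. The set $\mathrm{HI}_k(p)/(\operatorname{Aut}\mathbb H)^p$ is in bijection with the pairs consisting of a pattern of type $(k,p)$ and cyclically ordered distinct points $a_1,\dots,a_m\in\widehat{\mathbb R}$, up to isomorphism and cyclic relabelling. The $a_i$ are the branch points of the isometry. For each $(k,p)$ there are finitely many patterns, and they can be listed effectively.

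**Theorem 3.** Let $F\in\mathrm{HI}_k(p)$ with $p\le5$ or $p-k\le3$. If $F$ is not standard, then after deleting the components that are automorphisms and reordering, $F$ is one of the following:

1. a pinwheel;
2. a map $Y$;
3. a square root embedding substituted into a pinwheel, or a pinwheel substituted into a square root embedding.

Two natural weakenings of Mok's question also fail. Call $F\in\mathrm{HI}_1(p)$ *irreducible* if it is not obtained by substitution from two isometries that each have at least two components.

**Theorem 4.** (a) There are irreducible isometries with arbitrarily many components that are not root embeddings.

(b) Let $\zeta=e^{\pi i/4}$. The function
$$\sqrt{\frac{z^{1/4}-\zeta}{z^{1/4}-\bar\zeta}}:\ \mathbb H\to\Delta$$
is, after a Cayley transform, a component of an element of $\mathrm{HI}_6(28)$. It is not a component of any standard isometry.

**Method.** Jain [J, §6] classifies isometries into the symmetrized bidisk by continuing the polarized kernel identity to the normalization of an algebraic curve and comparing orders of vanishing there. We apply this idea in both variables, on a Galois closure over $\mathbb R(z)$. The divisor of the source kernel then splits into graphs of antiholomorphic automorphisms, and the components must share these graphs among themselves.

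## 2. The counterexamples

For an arc $I$, let $\theta_I(z)$ be $\pi$ times its harmonic measure at $z$, and put $c_I=\cos\theta_I$. Then $c_{I'}=-c_I$.

**Lemma 5.** $E(g_I)=\frac12(1-c_I)$ and $E(f_{I;J,L})=\frac14(1-c_I+c_J+c_L)$.

*Proof.* Put $\alpha=\arg(z-a)$, $\beta=\arg(z-b)$ and $t=\operatorname{Im}z$. The arcs $(-\infty,a)$, $(a,b)$ and $I$ have angles $\alpha$, $\beta-\alpha$ and $\pi-\beta$. Directly, $E(g_I)=\cos^2(\beta/2)$, which is the first formula.

Let $x=\sqrt{z-a}$, $y=\sqrt{z-b}$ and $f=x+y$. Then $|x|^2=t/\sin\alpha$, $|y|^2=t/\sin\beta$ and $f'=f/(2xy)$. With $S=\sin\frac{\alpha+\beta}2+\sqrt{\sin\alpha\sin\beta}$, we get
$$|f|^2=\frac{2tS\cos\frac{\beta-\alpha}2}{\sin\alpha\sin\beta},\qquad |f'|^2=\frac{S\cos\frac{\beta-\alpha}2}{2t},\qquad(\operatorname{Im}f)^2=\frac{tS}{2\cos\frac\alpha2\cos\frac\beta2}.$$
Hence
$$E(f)=\cos\tfrac\alpha2\cos\tfrac\beta2\cos\tfrac{\beta-\alpha}2=\tfrac14\big(1+\cos\alpha+\cos\beta+\cos(\beta-\alpha)\big).\qquad\square$$

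*Proof of Theorem 1.* For a pinwheel, Lemma 5 gives
$$\sum_jE(f_j)=1+\tfrac14\sum_j(c_{I_{j+1}}-c_{I_j})+\tfrac14\sum_jc_{I_{j+2}\cup I_{j+3}}=1.$$
The first sum telescopes, and the second cancels in complementary pairs. (For (1) at $z=2i$, the four values of $E$ are $\frac14+\frac{\sqrt5}{20},\ \frac1{10},\ \frac14-\frac{\sqrt5}{20},\ \frac25$.) For $Y$, Lemma 5 gives the sum 2.

Each function $f$ considered here satisfies $R(f(z))=z$ for a unique rational function $R$. The *branch points* of $f$ are the critical values of $R$. For $f_{I;J,L}$,
$$R(w)=a+\tfrac14\Big(w+\frac{b-a}w\Big)^2,$$
so the branch points are $a,b,\infty$. Each component of a pinwheel therefore omits a different one of the four points. Any three components have only one common branch point.

In a root tree with at least two components, all components share two branch points, namely those of the first root embedding used. So pinwheels are not standard.

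If $Y$ were standard, it would split into two root trees with two and three components. But no two components of $Y$ form a square root embedding.

Now let $p-k\ge3$. Take a pinwheel and, if $p-k>3$, substitute a root embedding of order $p-k-2$ into its fourth component. Adjoin $k-1$ copies of the identity. The result lies in $\mathrm{HI}_k(p)$. If it were standard, the identity components would be $k-1$ of its trees, and the remaining components would form one root tree. The three untouched pinwheel components rule this out.

The positive answer for $p-k\le2$ is known, and also follows from Theorem 3. $\square$

## 3. Proof of Theorem 2

Let $X$ be a compact Riemann surface and $\overline X$ its conjugate. For a nonconstant meromorphic function $u$ on $X$, let
$$Z(u)=\{(x,y):u(x)=\overline{u(y)}\}\subset X\times\overline X.$$
This is the pullback of the diagonal of $\mathbb P^1\times\mathbb P^1$. It is a reduced divisor containing no fibre of either projection.

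**Lemma 6.** Let $n_j$ be integers. The identity $\sum n_j|du_j|^2/(\operatorname{Im}u_j)^2=0$ holds on some nonempty open set if and only if $\sum n_jZ(u_j)=0$. In that case it holds wherever it is defined.

*Proof.* The divisor of
$$\Psi(x,y)=\prod_j\big(u_j(x)-\overline{u_j(y)}\big)^{n_j}$$
is $\sum n_jZ(u_j)$ plus a combination of fibres. On the diagonal, $\partial_x\bar\partial_y\log\Psi$ is $-\frac14$ times the sum in the statement. By polarization, the local identity is equivalent to $\partial_x\bar\partial_y\log\Psi\equiv0$. This in turn is equivalent to a factorization $\Psi(x,y)=\Psi_1(x)\Psi_2(y)$.

If $\Psi$ factors, its divisor consists of fibres. Conversely, if the divisor consists of fibres, then for generic $y,y_0$ the function $\Psi(\cdot,y)/\Psi(\cdot,y_0)$ has no zeros or poles. It is therefore constant, and $\Psi$ factors. $\square$

The last step is a case of Rosenlicht's unit theorem, which Xiao [X] has also used for isometries.

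### From patterns to isometries

Let $I_i$ be the closed arc from $a_{i-1}$ to $a_i$. Form
$$X=\big(Q\times(\mathbb H\cup\widehat{\mathbb R})\big)\big/\big((g,t)\sim(gr_i,t)\text{ for }t\in I_i\big).$$
Put $z(g,t)=t$ for even $g$ and $z(g,t)=\bar t$ for odd $g$. Then $z:X\to\mathbb P^1$ is a connected branched cover, which makes $X$ a compact Riemann surface. The cover is Galois with group $G$ and has local monodromy $r_ir_{i+1}$ at $a_i$. We identify $\mathbb H$ with the *base sheet* $\{1\}\times\mathbb H$.

The group $Q$ acts on the left, and odd elements act antiholomorphically. Point stabilizers are conjugate to $1$, $\langle r_i\rangle$ or $\langle r_i,r_{i+1}\rangle$. So the odd elements with a fixed point are exactly the conjugates of the $r_i$.

For a subgroup $K\not\subset G$ write
$$H=K\cap G,\qquad C=K\cap\Omega.$$
By Riemann–Hurwitz, (2) says that $X/H$ has genus zero. The coset $C$ induces an antiholomorphic involution of $X/H$. This involution has a fixed point exactly when $C$ contains a conjugate of some $r_i$. Thus $K$ is a disk subgroup if and only if there is an isomorphism
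$$f_K:X/H\to\mathbb P^1\quad\text{with}\quad f_K\circ g=\overline{f_K}\quad(g\in C).$$

The function $f_K$ is unique up to $PGL_2(\mathbb R)$, and $z=R(f_K)$ for a real rational function $R$ of degree $[Q:K]$. Hence $f_K$ takes no value in $\widehat{\mathbb R}$ on the base sheet. After a possible change of sign it is a map $\mathbb H\to\mathbb H$, unique up to $\operatorname{Aut}\mathbb H$. Note that $f_Q=z$.

The graphs $\Gamma_g=\{(x,gx)\}$, $g\in\Omega$, are distinct irreducible curves in $X\times\overline X$, and $Z(f_K)=\sum_{g\in C}\Gamma_g$. For disk subgroups $K_j$ and integers $n_j$, Lemma 6 therefore gives
$$\sum n_jE(f_{K_j})=0\iff\sum n_j\mathbf 1_{C_j}=0\text{ on }\Omega.\tag{3}$$
So a pattern of type $(k,p)$ yields $(f_{K_1},\dots,f_{K_p})\in\mathrm{HI}_k(p)$.

### From isometries to patterns

Let $F\in\mathrm{HI}_k(p)$. By Mok's theorem, some finite Galois extension of $\mathbb R(z)$ contains $\mathbb C(z)$ and all the $f_j$. Let $X$ be its Riemann surface and $Q$ its Galois group. The subgroup $G$ fixing $\mathbb C(z)$ acts holomorphically on $X$. Every other element acts antiholomorphically, with $z\circ g=\bar z$.

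*Step 1: the cosets.* Lemma 6 gives
$$\sum_jZ(f_j)=k\sum_{g\in\Omega}\Gamma_g.$$
Each $Z(f_j)$ is effective and reduced. Hence $Z(f_j)=\sum_{g\in C_j}\Gamma_g$, where
$$C_j=\{g\in\Omega:f_j\circ g=\overline{f_j}\},$$
and every odd element lies in exactly $k$ of the $C_j$. Intersecting with a generic fibre gives $|C_j|=\deg(f_j:X\to\mathbb P^1)$.

The nonempty set $C_j$ is a coset of $H_j=\{h\in G:f_j\circ h=f_j\}$, and $K_j=H_j\cup C_j$ is a group. Since $|H_j|=\deg f_j$, the map $f_j:X/H_j\to\mathbb P^1$ is an isomorphism. So $z=R_j(f_j)$ with $R_j$ rational of degree $s_j=[G:H_j]$. Applying an element of $C_j$ shows that $R_j$ is real. Counting elements recovers Ng's identity $\sum1/s_j=k$.

*Step 2: the branch points.* Suppose $z(x)\notin\widehat{\mathbb R}$. Then no $f_j(x)$ lies in $\widehat{\mathbb R}$. Near $x$ we have
$$\sum_j\frac{|df_j|^2}{(\operatorname{Im}f_j)^2}=k\frac{|dz|^2}{(\operatorname{Im}z)^2},$$
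so $df_j/dz$ is bounded and $R_j'(f_j(x))\ne0$. All critical values of the $R_j$ therefore lie on $\widehat{\mathbb R}$. Call them $a_1,\dots,a_m$. Since $p>k$, some $s_j$ exceeds 1, and so $m\ge2$.

*Step 3: the reflections.* Now take the extension to be the field generated over $\mathbb C(z)$ by all solutions $w$ of the equations $R_j(w)=z$. It is Galois over $\mathbb R(z)$, and $X$ is branched exactly over the $a_i$. These solutions are holomorphic on $\mathbb H$, which singles out a base sheet in $X$.

The group $Q$ permutes the components of $z^{-1}(\mathbb P^1\setminus\widehat{\mathbb R})$ simply transitively. Let $r_i$ take the base sheet to its neighbour across $I_i$. It fixes their common arc pointwise, so it is an odd involution. The $r_i$ generate $Q$ because $X$ is connected. Thus $X$ is the glued surface above, and $f_j=f_{K_j}$.

The condition $r_i\ne r_{i+1}$ says that $a_i$ is a branch point. The intersection of all $G$-conjugates of the $H_j$ is normal in $Q$, since $C_j$ normalizes $H_j$. Its triviality says that the function field of $X$ is the field just chosen. So the two constructions are mutually inverse.

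Finally, $\sum_{j=1}^p1/s_j=k$ has finitely many solutions, and they can be listed. The bounds $|Q|\le2\prod s_j!$ and $m\le\sum(2s_j-2)$ complete the proof. $\square$

Step 1 also proves the following.

**(★)** If the components of an isometry extend meromorphically from the base sheet to the surface $X$ of some pattern, then each is $f_K$ for a disk subgroup $K$ of the corresponding group $Q$.

## 4. Components of small degree

Fix a pattern, with $H_j,C_j,s_j$ as above.

**Lemma 7.** If $s_j\in\{2,3,5\}$, then $H_j$ is normal in $G$. If $s_j=4$, then $G$ acts on the cosets of $H_j$ as a 2-group.

*Proof.* Let $w\in\Omega$ and let $n$ be odd. Every $K_i$ containing $w$ contains $w^n$, and each of these two elements lies in exactly $k$ of the $K_i$. Hence $w^n\in K_j$ implies $w\in K_j$. Applying this to conjugates shows that no odd element has a cycle of odd length greater than 1 on the cosets of $K_j$.

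Let $P\supset P_0$ be the images of $Q\supset G$ in this action. Both are transitive. If $P=P_0$, every element of $P$ comes from $\Omega$, so $P$ is a 2-group and we are done. Otherwise $[P:P_0]=2$, and $P\setminus P_0$ contains involutions.

For $s_j\le3$, the group $P_0$ is then cyclic. For $s_j=5$, the group $P$ has order 10, 20 or 120. In the group of order 20, all involutions lie in $P_0$. The group $S_5$ is excluded by the odd element $(12)(345)$. So $P_0$ is cyclic of order 5.

For $s_j=4$ we must exclude $(P,P_0)=(S_4,A_4)$. Define $\varphi$ on $\Omega$ to be $1$ on elements mapping to transpositions and $-1$ on elements mapping to 4-cycles. Then $\sum_\Omega\varphi=0$.

The image of every $K_i$ contains a transposition. If it also contains a 4-cycle, it has order 8 or 24 and contains equally many of each. So $\sum_{C_i}\varphi\ge0$ for all $i$. The inequality is strict for $i=j$, where the image is $S_3$. This contradicts $\sum_i\mathbf 1_{C_i}=k$. $\square$

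**Lemma 8.** Let $K$ be a disk subgroup with $H$ normal in $G$.

(a) If $[G:H]=s$ is prime, the cosets of $H$ in $\Omega$ correspond to the components of an $s$-th root embedding.

(b) If $G/H\cong(\mathbb Z/2)^2$, then $f_K$ is some $f_{I;J,L}$, and its three branch points determine $H$.

*Proof.* (a) By Riemann–Hurwitz, $X/H\to\mathbb P^1$ has two branch points. Moving them to $0,\infty$ makes its function field $\mathbb C(z^{1/s})$. Each component of the root embedding generates this field. Apply (★) and (3).

(b) There are three branch points, say $a,b,\infty$, and the function field is $\mathbb C(\sqrt{z-a},\sqrt{z-b})$. It is abelian over $\mathbb R(z)$, so $Q/H$ is abelian. Hence $K$ contains some $r_i$ itself. Let $I$ be the one of the three arcs that contains $I_i$. The function $f_{I;J,L}$ generates the field and is real on $I_i$. So it equals $f_K$. $\square$

**Lemma 9.** Choose one arc $I$ for each pair of endpoints. The functions $c_I$ and the constant 1 are linearly independent over $\mathbb Q$.

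*Proof.* Take the pattern of a juxtaposition of finitely many of the corresponding square root embeddings. The coset of $g_I$ has indicator $(1+\chi_I)/2$, where $\chi_I$ is a character of $Q$. Different pairs of endpoints give different quadratic extensions of $\mathbb C(z)$, and hence different nontrivial characters of $G$. So 1 and the $\chi_I$ are independent on $\Omega$. Apply (3) and Lemma 5. $\square$

## 5. Proof of Theorem 3

The *density* of a subset of $\Omega$ is its size divided by $|\Omega|$. Thus $C_j$ has density $1/s_j$.

### The case $k=1$

The $C_j$ now partition $\Omega$.

**Lemma 10.** If $F$ is irreducible, no union of at least 2 and at most $p-1$ of the $C_j$ is a coset of a subgroup of $G$.

*Proof.* Suppose $C=\bigcup_{j\in S}C_j=cH$ is such a union. Since $C=C^{-1}$, we have $c^2\in H$ and $Hc=cH$. So $K=H\cup C$ is a group containing $K_j$ for $j\in S$. It is a disk subgroup, because the sphere $X/H_j$ maps onto $X/H$.

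By (3), $E(f_K)=\sum_{j\in S}E(f_j)$. Thus $(f_K,(f_j)_{j\notin S})$ is an isometry. Also $(f_j\circ f_K^{-1})_{j\in S}$ is a germ of an isometry, which extends to $\mathbb H$ by Mok's theorem. Substituting the second into the first gives $F$. $\square$

**Proposition 11.** An irreducible $F\in\mathrm{HI}_1(p)$ with $2\le p\le5$ is a root embedding or a pinwheel.

*Proof. Step 1: the degrees.* For $i\ne j$, disjointness of $C_i$ and $C_j$ gives $H_iH_j\ne G$. In particular $\gcd(s_i,s_j)>1$.

Suppose some $s_j\in\{2,3,5\}$. Then $H_j$ is normal of prime index, so every $H_i$ lies in $H_j$. Each coset of $H_j$ in $\Omega$ is a union of sets $C_i$, and by Lemma 10 it is a single one. By Lemma 8, $F$ is a root embedding.

Otherwise the least degree is 4 and all degrees are even. The equation $\sum1/s_j=1$ leaves
$$(4,4,4,4),\quad(4,4,4,8,8),\quad(4,4,4,6,12),\quad(4,4,6,6,6).$$

Let $N$ be the intersection of all conjugates of those $H_j$ that have index 4. By Lemma 7, $G/N$ embeds in a product of dihedral groups of order 8. The union $U$ of the $C_i$ with $s_i>4$ is $N$-invariant, because its complement is.

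If $s_i=6$, then $H_iN$ has index at most 2, while $C_iN\subset U$. This forces the degrees $(4,4,6,6,6)$ and $U=C_iN$, contrary to Lemma 10. If $s_i=8$ and $N\not\subset H_i$, comparing densities again gives $U=C_iN$, with the same contradiction.

So only the first two lists remain, and $N$ lies in every $H_i$. Hence $N=1$. Thus $G$ is a 2-group whose Frattini subgroup $\Phi$, generated by the squares, is central.

*Step 2: $\Phi=1$.* Call a coset $C_j$ with $s_j=4$ *thin* if $\Phi\not\subset H_j$. In that case $H_j\Phi$ has index 2, and $M_j=C_j\Phi$ is a coset of density $\frac12$. The set $C_j$ contains exactly half of each $\Phi$-coset in $M_j$. A coset of index 4 that is not thin is $\Phi$-invariant, so it misses $M_j$.

We claim that the sets $M_j$ are pairwise disjoint. Suppose $M_1$ meets $M_2$. Then $C_1$ and $C_2$ together fill $M_1\cap M_2$, so $M_1\ne M_2$ by Lemma 10. Thus $M_1\cap M_2$ is a coset of the index 4 subgroup $G_1=H_1\Phi\cap H_2\Phi$. Its two halves are cosets of $H_1\cap G_1$ and $H_2\cap G_1$. These two subgroups therefore coincide, and both equal $H_0=H_1\cap H_2$.

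The subgroups $H_1,H_2$ generate $G$, since they do so modulo $\Phi$. Each contains $H_0$ with index 2. Hence $H_0$ is normal in $G$, and $G/H_0$ is dihedral of order 8. It is generated by noncentral involutions $u,v$, where $H_1/H_0=\langle u\rangle$ and $H_2/H_0=\langle v\rangle$. In particular, $H_0$ is the largest normal subgroup of $G$ inside $H_1$, and also inside $H_2$.

Choose $h\in C_1\cap M_2$. It normalizes $H_1$ and $H_2$, so $H_0$ is normal in $Q$. Modulo $H_0$, the element $h$ commutes with $u$ and $v$. So $h^2$ is central and lies in $\langle u\rangle$, which gives $h^2=1$ modulo $H_0$. The elements of $\Omega\setminus(M_1\cup M_2)$ map to $h(uv)^{\pm1}$, and these have order 4.

There is a third coset $C_3$ of index 4. It contains an involution, so it meets $M_1\cup M_2$, say in $M_1$. Hence it is thin. The preceding argument, applied to $C_1$ and $C_3$, shows that $H_0\subset H_3$ and that $H_3$ is not normal in $G$. The normalizer of $H_3$ in $G$ is thus $H_3\Phi$, and $M_3$ is the set of odd elements normalizing $H_3$. Since $h$ centralizes $G/H_0$, we get $h\in M_3$. But then $C_3$ meets $h\Phi\subset C_1\cup C_2$. This contradiction proves the claim.

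Now suppose $C_1$ is thin. By the claim, $M_1\setminus C_1$ misses every coset of index 4. It has density $\frac14$, so it is the union of two cosets $C_i$ of index 8. This contradicts Lemma 10. So no coset is thin, and $\Phi\subset N=1$.

*Step 3: four triangles.* The group $G$ is elementary abelian. Since $(\mathbb Z/2)^3$ does not act faithfully on $\mathbb P^1$, no degree equals 8. By Lemma 8, each of the four components has the form $f_{I;J,L}$. It is specified by a triangle of branch points and a marked arc $I$.

The four triangles are distinct. Otherwise $H_i=H_j$ for some $i\ne j$, and $C_i\cup C_j$ would be a coset.

By Lemmas 5 and 9, every side of a triangle is a side of another one. Distinct triangles share at most one side. So each triangle shares its three sides with the three other triangles, one with each. It follows that they are the four triangles on four points.

Let $T_j$ be the triangle with arcs $I_j$, $I_{j+1}$, $I_{j+2}\cup I_{j+3}$. Cancellation of $c_{I_j}$ requires $I_j$ to be marked in exactly one of $T_{j-1}$ and $T_j$. This uses all four marks. So either every $T_j$ has $I_j$ marked, or every $T_j$ has $I_{j+1}$ marked. Both cases are pinwheels. $\square$

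By induction on $p$, every $F\in\mathrm{HI}_1(p)$ with $p\le5$ is built by substitution from root embeddings and pinwheels. This proves Theorem 3 for $k=1$.

### The case $k\ge2$

Deleting a component that is an automorphism lowers both $p$ and $k$ by one. So we may assume that all $s_j\ge2$, which gives $k\le p/2$. The remaining cases are $(k,p)=(2,4),(3,6),(2,5)$.

In the first two cases all $s_j$ equal 2, so all components have the form $g_I$. By Lemmas 5 and 9, the arcs occur in complementary pairs. Hence $F$ is standard.

For $(k,p)=(2,5)$, the degrees are $(2,2,3,3,3)$, $(2,2,2,3,6)$ or $(2,2,2,4,4)$.

Suppose some $s_j=3$. Each $C_i$ either lies in one coset of the normal subgroup $H_j$, or meets its three cosets equally. The cosets of index 2 do the latter. Since the cover is uniform, each of the three cosets of $H_j$ must contain some $C_i$. This forces the degrees $(2,2,3,3,3)$, and the three components of degree 3 form a cube root embedding. The other two form a square root embedding, so $F$ is standard.

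Suppose the degrees are $(2,2,2,4,4)$. Write $\mathbf 1_{C_i}=(1+\chi_i)/2$ for $i\le3$, where the $\chi_i$ are characters. If two of these cosets are complementary, $F$ is a juxtaposition of elements of $\mathrm{HI}_1(2)$ and $\mathrm{HI}_1(3)$, and is standard.

Otherwise, on $\Omega$ each $\chi_i$ has mean 0 and each product $\chi_i\chi_l$ has mean 0 or 1. No element lies in three cosets, so $\prod_{i\le3}(1+\chi_i)=0$. Taking means shows that the $\chi_i$ are pairwise orthogonal and that $\chi_1\chi_2\chi_3=-1$ on $\Omega$. Every odd element therefore lies in zero or two of $C_1,C_2,C_3$. Hence
$$C_4=C_5=\{\chi_1=\chi_2=-1\}.$$
By Lemma 8(b), $f_4=f_5=f_{I;J,L}$. Lemmas 5 and 9 identify the other components as $g_{I'},g_J,g_L$. So $F=Y$. $\square$

## 6. Proof of Theorem 4

### (a) Covering systems

For $0\le r<n$ and $\theta=\arg z$, the partial fraction expansion of $1/\sin^2$ gives
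$$E\big(e^{\pi ir/n}z^{1/n}\big)=\frac{\sin^2\theta}{n^2\sin^2\frac{\theta+\pi r}n}=\sum_{\nu\equiv r\ (\mathrm{mod}\ n)}\frac{\sin^2\theta}{(\theta+\pi\nu)^2}.$$
The sum over all $\nu\in\mathbb Z$ equals 1. So every partition of $\mathbb Z$ into finitely many residue classes gives an isometry with constant 1.

Let $n$ now be the least common multiple of the moduli. Then $X$ is the sphere with coordinate $w=z^{1/n}$, and $\Omega$ consists of the reflections $w\mapsto e^{-2\pi i\nu/n}\bar w$, $\nu\in\mathbb Z/n$. The cosets in $\Omega$ are the residue classes, and the $C_j$ are the given classes.

Suppose the isometry is obtained by substitution into a component $f$ of another isometry. Then $f$ is a rational function of some $f_j$, so it is meromorphic on $X$. By (★) and (3), the classes of the substituted components unite to a residue class. The isometry is therefore irreducible if no proper subfamily of two or more classes has a residue class as its union.

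Such systems were studied by Korec [K], and the following type of construction goes back to Porubský [P]. Take primes $\ell_1<\ell_2<\ell_3$ and the disjoint classes
$$0\bmod\ell_1\ell_2,\qquad1\bmod\ell_1\ell_3,\qquad2\bmod\ell_2\ell_3.$$
Complete them to a partition using classes modulo $\ell_1\ell_2\ell_3$. Merge proper subfamilies into single classes for as long as this is possible.

No class of prime modulus can arise, since it would meet one of the three displayed classes without containing it. So the three displayed classes survive, and every class has density at most $1/(\ell_1\ell_2)$. The resulting isometry is irreducible and has at least $\ell_1\ell_2$ components. Its degrees are unequal, so it is not a root embedding. $\square$

### (b) A new component

As in Sunada's method [S], we use different actions with the same character. Regard
$$A=(12)(34),\qquad D=(23),\qquad T=(14)(23)$$
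both as permutations and as $4\times4$ matrices. Put
$$B=\operatorname{diag}(-1,-1,1,1)\,A,\qquad B'=\operatorname{diag}(1,1,-1,-1).$$
Let three involutions act on five sets as follows.

| Set | Points | $r_1,r_2,r_3$ | ind of $r_1r_2,\ r_2r_3,\ r_3r_1$ |
|---|---|---|---|
| $V$ | $\pm e_1,\dots,\pm e_4$ | $A,\ B,\ D$ | $2,6,6$ |
| $W$ | $\pm e_1,\dots,\pm e_4$ | $-A,\ -B',\ -D$ | $4,4,6$ |
| $V'$ | $1,2,3,4$ | $D,\ D,\ A$ | $0,3,3$ |
| $W'$ | $1,2,3,4$ | $TA,\ T,\ TD$ | $2,1,3$ |
| $U$ | $1,2$ | $1,\ (12),\ (12)$ | $1,0,1$ |

Each action is transitive, satisfies (2), and has a generator with a fixed point. Let $V_0$ and $W_0$ be the actions induced by $V$ and $W$ on the four coordinate axes. Their generators are $(A,A,D)$ and $(A,1,D)$.

For every word of odd length, the numbers of fixed points satisfy
$$\mathrm{fix}_V+\mathrm{fix}_W=\mathrm{fix}_{V_0}+\mathrm{fix}_{W_0},\qquad \mathrm{fix}_{V_0}+\mathrm{fix}_{V'}=2,\qquad \mathrm{fix}_{W_0}+\mathrm{fix}_{W'}+2\,\mathrm{fix}_U=4.$$

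For the first identity, the involutive matrix $(\frac12-\delta_{ij})$ commutes with $A$ and $D$ and conjugates $B$ to $B'$. So the matrices of an odd word on $V$ and on $W$ have opposite traces. For a signed permutation matrix, the number of fixed vectors $\pm e_i$ is the number of fixed axes plus the trace.

For the second, an odd word in two involutions is conjugate to one of them. The permutation $A$ has no fixed point, and $D$ has two.

For the third, if an odd word acts as $g$ on $W_0$, it acts as $Tg$ on $W'$. If $r_1$ occurs an even number of times, $g$ preserves the pairs $\{1,4\}$ and $\{2,3\}$. Then $g$ and $Tg$ have four fixed points in total, and $\mathrm{fix}_U=0$. Otherwise $g$ and $Tg$ have no fixed points, and $\mathrm{fix}_U=2$.

Thus every odd word fixes exactly six of the 28 points of
$$V\sqcup W\sqcup V'\sqcup W'\sqcup U\sqcup U.$$
Let $Q\subset\{\pm1\}\times S_{28}$ be generated by the elements $(-1,r_i)$, with parity given by the first coordinate. The 28 point stabilizers form a pattern of type $(6,28)$.

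Take $(a_1,a_2,a_3)=(-1,0,\infty)$. The cover defined by $V_0$ has degree 4 and is branched only over $0$ and $\infty$. Since $r_3$ fixes the first axis, the stabilizer of that axis gives the function $x=z^{1/4}$.

The stabilizer of $e_1\in V$ gives a real double cover of the $x$-sphere, of genus zero. Since $r_1r_2e_1=-e_1$, this cover is branched at the point $x=\zeta$ on the boundary of the base sheet, and hence also at $\bar\zeta$. It has the coordinate
$$w=\sqrt{\frac{x-\zeta}{x-\bar\zeta}}.$$
Complex conjugation of $x$ has the two lifts $w\mapsto\pm1/\bar w$, and only $w\mapsto1/\bar w$ has fixed points. So $w$ is the corresponding component in the disk model. Its rational inverse is
$$R(w)=\Big(\frac{\zeta-\bar\zeta w^2}{1-w^2}\Big)^4.$$

Suppose $w$ were a component of a root tree. As $\deg R=8$, the last root extracted would have even order. Then $R$ would be invariant under a Möbius involution $\iota$ that exchanges the two sides of the unit circle.

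The only critical points of $R$ off the circle are $0$ and $\infty$, so $\iota(w)=\kappa/w$. Preserving the poles $w^2=1$ requires $\kappa^2=1$. Preserving the zeros $w^2=i$ requires $\kappa^2=-1$. This is a contradiction. $\square$
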